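\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title[Simple spectrum for scarred quantum maps]
{A Short Proof of Simple Spectrum for Scarred Quantum Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer showed that certain quantized maps of the four-dimensional torus, which scar on an invariant submanifold, generically have simple spectrum. This note gives a short proof that computes no eigenvalues and uses nothing about the classical dynamics. It rests on the fact that changing one row of a matrix changes the dimension of an eigenspace by at most one. We also show that ``generic'' must mean residual here, rather than open and dense.
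\end{abstract}

\maketitle

\section{Introduction}
Which measures on phase space arise as semiclassical limits of the eigenstates of a chaotic system? For compact manifolds of negative curvature, the Quantum Unique Ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS} predicts that volume is the only one. Lindenstrauss \cite{Lin} proved this for Hecke eigenfunctions on compact arithmetic surfaces, and Kurlberg and Rudnick \cite{KR} proved the analogue for Hecke eigenstates of cat maps. For quantum maps, however, QUE can fail. There are cat map eigenstates that put part of their mass on a periodic orbit \cite{FND}, and the Walsh-quantized baker map has fractal limit measures \cite{AN}. Both constructions take place inside very large eigenspaces.

Kelmer found a different kind of scarring, on invariant co-isotropic submanifolds, first for linear maps \cite{KelArith} and then for certain nonlinear perturbations \cite{KelScar}. In \cite{KelSimple} he showed that it does not require a degenerate spectrum. His examples are the maps of $\bbT^4$ given by
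\begin{equation}\label{e:map}
\Phi_g(p,q)=\bigl(B^tp+\nabla g(B^{-1}q),\;B^{-1}q\bigr),\qquad p,q\in\bbT^2,
\end{equation}
with $B\in\GL(2,\bbZ)$ a fixed hyperbolic matrix and $g\in C^\infty(\bbT^2)$ real valued. For every $g$, the quantum propagators $U_N(\Phi_g)$, $N\geq1$, have eigenstates that concentrate on $X_0=\{q=0\}$. We give a simpler proof of his theorem on their spectrum, in the following form.

\begin{thm}\label{t:main}
For each $N\geq 1$ the set
\[
\calC_N=\{g\in C^\infty(\bbT^2): U_N(\Phi_g)\text{ has simple spectrum}\}
\]
is open and dense. Consequently $\calC=\bigcap_{N}\calC_N$ is a dense $G_\delta$ set, and for $g\in\calC$ the spectrum of $U_N(\Phi_g)$ is simple for all $N$ at once.
\end{thm}

This wording differs from the original in one respect. Theorem 1 in the arXiv version of \cite{KelSimple} asserts that a single \emph{open} and dense set serves for all $N$. The proof given there intersects countably many open dense sets, which yields a dense $G_\delta$ set but not an open one. The assertion of openness is in fact false.

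\begin{thm}\label{t:interior}
The set $\calC$ has empty interior in $C^\infty(\bbT^2)$.
\end{thm}

Since $\calC$ consists of all $g$ with the required property, it contains the set constructed in \cite{KelSimple}. Thus Theorem \ref{t:main} is the original statement with this necessary correction. Its proof is independent of Theorem \ref{t:interior}.

The argument of \cite{KelSimple} diagonalizes the propagator. It decomposes $(\bbZ/N\bbZ)^2$ into $B$-orbits, constructs an eigenbasis, and expresses each eigenvalue through a sum of $g$ along an orbit. It then uses Baire's theorem to find functions whose values at rational points satisfy no rational relation, and checks that this separates the eigenvalues. Of these ingredients we keep only Baire's theorem. The rest is replaced by one observation. Rotate the spectrum slightly by multiplying the rows of the propagator, one at a time, by the same phase. The multiplicity of a given multiple eigenvalue drops to zero in steps of at most one, so along the way it equals one. At that moment the eigenvalue has split.

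\begin{rem}\label{r:general}
The matrix $B$ plays no role in the proof of Theorem \ref{t:main}. The same proof applies to the operators $\psi\mapsto e^{2\pi iNg(\cdot/N)}V_N\psi$, with $g\in C^\infty(\bbT^d)$, for any $d$ and any fixed sequence of unitary operators $V_N$ on $L^2((\bbZ/N\bbZ)^d)$. For example, any quantized cat map followed by a generic position-dependent kick has simple spectrum for all $N$.
\end{rem}

\begin{rem}
Splitting eigenvalues by small perturbations and then applying Baire's theorem is a classical scheme; see Albert \cite{Alb}, and Uhlenbeck \cite{Uhl} for related results. Rank-one modifications are also a familiar tool for proving simplicity, used for instance by Berkolaiko and Liu \cite{BL} on quantum graphs. The closest result in linear algebra known to us is due to Choi, Huang, Li and Sze \cite{CHLS}: for every invertible matrix $A$ there is an invertible diagonal matrix $D$ such that $AD$ has distinct eigenvalues. The density of $\calC_N$ could also be deduced from that theorem by considering discriminants. None of these results is used below.
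\end{rem}

\section{Background}
\subsection{Classical dynamics}
We write $\bbT^d=\bbR^d/\bbZ^d$. Throughout, $C^\infty(\bbT^2)$ denotes the Fr\'echet space of smooth real valued functions. The map \eqref{e:map} is a hyperbolic linear symplectic map followed by the kick $(p,q)\mapsto(p+\nabla g(q),q)$. It preserves $X_0$, and it is Anosov when $g$ is small. These facts explain the interest of the example but are not needed in the proofs.

\subsection{Quantum dynamics}
Put $e(x)=e^{2\pi ix}$. As in \cite{KelSimple}, the propagator is the unitary operator on $\calH_N=L^2((\bbZ/N\bbZ)^2)$ defined by
\begin{equation}\label{e:propagator}
U_N(\Phi_g)\psi(Q)=e\bigl(Ng(Q/N)\bigr)\,\psi(BQ).
\end{equation}
The delta function at $Q=0$ is always an eigenfunction, and it is the state that scars on $X_0$.

Enumerate $(\bbZ/N\bbZ)^2$ as $Q_1,\dots,Q_n$, where $n=N^2$. In the basis of delta functions, $U_N(\Phi_g)$ is a unitary $n\times n$ matrix that depends continuously on $g$. By \eqref{e:propagator},
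\begin{equation}\label{e:rows}
\text{replacing $g$ by $g+f$ multiplies the $j$-th row by $e\bigl(Nf(Q_j/N)\bigr)$.}
\end{equation}

\section{Proof of Theorem \ref{t:main}}
\subsection{Splitting an eigenvalue}
We use the continuity of the roots of the characteristic polynomial in its usual form. If disjoint open discs are centered at the distinct eigenvalues of a matrix, then the number of eigenvalues in each disc, counted with multiplicity, is unchanged by sufficiently small perturbations. Recall also that for a unitary matrix the multiplicity of an eigenvalue is the dimension of its eigenspace.

\begin{lem}\label{l:split}
Let $U$ be a unitary $n\times n$ matrix with a multiple eigenvalue $\lambda$. For $0\leq k\leq n$ let $M_k$ be obtained from $U$ by multiplying its first $k$ rows by $e(t)$. If $t>0$ is small enough, then some $M_k$ has more distinct eigenvalues than $U$.
\end{lem}

\begin{proof}
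Put $d_k=\dim\ker(M_k-\lambda)$. Since $M_0=U$, we have $d_0\geq2$. Since $M_n=e(t)U$, and $e(-t)\lambda$ is not an eigenvalue of $U$ for small $t>0$, we have $d_n=0$. Consecutive matrices differ in a single row, so $|d_k-d_{k-1}|\leq1$. Hence $d_k=1$ for some $k$, that is, $\lambda$ is a simple eigenvalue of the unitary matrix $M_k$.

Center disjoint discs at the distinct eigenvalues of $U$. All the matrices $M_0,\dots,M_n$ tend to $U$ as $t\to0$, so for small $t$ every disc contains an eigenvalue of $M_k$. The disc about $\lambda$ contains $d_0\geq 2$ of them, counted with multiplicity. As $\lambda$ is simple, this disc contains at least two distinct ones.
\end{proof}

\subsection{Genericity}
Fix $N$. The set $\calC_N$ is open by continuity of the eigenvalues. To see that it is dense, let $W\subseteq C^\infty(\bbT^2)$ be open and nonempty. Choose $g\in W$ for which $U=U_N(\Phi_g)$ has as many distinct eigenvalues as possible. For $0\leq k\leq n$, take a smooth function $h_k$ whose value at $Q_j/N$ is $1/N$ for $j\leq k$ and $0$ for $j>k$. For small $t$ all the functions $g+th_k$ lie in $W$, and by \eqref{e:rows} their propagators are the matrices $M_k$ of Lemma \ref{l:split}. By the lemma and the choice of $g$, the matrix $U$ has no multiple eigenvalue. Thus $g\in W\cap\calC_N$.

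Baire's theorem now shows that the $G_\delta$ set $\calC=\bigcap_N\calC_N$ is dense. \qed

\section{Proof of Theorem \ref{t:interior}}
Let $g\in C^\infty(\bbT^2)$ be arbitrary. Fix a smooth function $h$ with $h(0)=1$ that vanishes at the three points of order two in $\bbT^2$. For even $N$, the automorphism $B$ of $(\bbZ/N\bbZ)^2$ fixes $0$ and permutes the three elements of order two. Hence $U_N(\Phi_{g+th})$ preserves the line spanned by the delta function at $0$, and also the space of functions supported on those three elements.

On the latter space the operator does not depend on $t$. Let $\mu$ be one of its eigenvalues there, so that $|\mu|=1$. On the line it acts as the scalar $e(Ng(0)+Nt)$, which equals $\mu$ for some $t=t_N\in[0,1/N)$. Then $\mu$ is a multiple eigenvalue, so $g+t_Nh\notin\calC$. As $N\to\infty$ through even values, $g+t_Nh\to g$ in $C^\infty(\bbT^2)$. Therefore $g$ is not an interior point of $\calC$. \qed

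\end{document}
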